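\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\avg}{avg}

\title{Reconstructing a point set in $\R^d$ in polynomial time\\ from linearly many noisy and corrupted distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ arbitrary points in $\R^d$, and report the distance of each pair with probability $p$. It is known that $pn\to\infty$ suffices to determine almost all of the points. We show that they can also be found in polynomial time, even from unreliable reports. If $p\ge C/n$, and all but a $\beta$-fraction of the reports are accurate to within $\sigma$, then we recover all but a $(2\beta+\delta)$-fraction of the distances to within $(2+\delta)\sigma$. If most reports are wrong, we can still decode to a bounded list. Nothing is assumed about the points, and $C$ does not depend on $\sigma$.

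These results follow from a general theorem: every binary constraint satisfaction problem over the reals with semi-algebraic constraints has an additive polynomial-time approximation scheme on sparse quasirandom graphs, provided the constraints may be perturbed by an exponentially small amount.
\end{abstract}

\section{Introduction}

Fix $d$, and consider labelled points $x_1,\dots,x_n\in\R^d$ together with a random graph $G\sim G(n,p)$ on their labels. We are told the lengths of the edges of $G$ and nothing else. A set of points is \emph{reconstructible} if these lengths determine every distance within it. The points need not be in general position. They may, for example, nearly all lie in a hyperplane, in which case the few others can be reflected unnoticed. For $d\ge2$ the natural aim is therefore to recover almost all of the points.

Gir\~ao, Illingworth, Michel, Powierski, and Scott \cite{GIMPS} found the threshold for this on the line, and asked about higher dimensions. The first answer came from Barnes, Petr, Portier, Randall Shaw, and Sergeev \cite{BPPRS}.

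\begin{theorem}\label{thm:BPPRS}
If $p>n^{-2/(d+4)}$, then w.h.p.\ some set of $n-o(n)$ points is reconstructible.
\end{theorem}

Benjamini and Tzalik \cite{BT} have since shown that the threshold is $1/n$ in every dimension.

\begin{theorem}\label{thm:BT}
Suppose that the points are distinct. If $pn\to\infty$, then w.h.p.\ some set of $n-o(n)$ points is reconstructible. If $pn\to0$, then w.h.p.\ every reconstructible set has size $o(n)$.
\end{theorem}

Finer results are available on the line \cite{MNPS,Zak} and for generic points \cite{Peled}.

Theorem~\ref{thm:BPPRS} is proved by deducing one distance at a time from small, nearly complete subgraphs. No such subgraphs are present when $p=C/n$. Theorem~\ref{thm:BT} is proved instead by an $\eps$-net argument, which shows that any configuration fitting the data is close to the true one. It does not say how to find such a configuration, and on general graphs that task is NP-hard \cite{Saxe}. Moreover, measured distances are never exact, and some may be entirely wrong. This leaves the following problem.

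\begin{question}\label{qu}
Can almost all of an arbitrary point set be recovered in polynomial time from $O(n)$ random distances? Can this be done if the distances are noisy and some are corrupted?
\end{question}

We answer both parts affirmatively. An algorithm is \emph{efficient} if it is randomised, its output is always correct, and its expected running time is polynomial in $n$ and the bit length of its rational input. The polynomial may depend on the constants fixed in each statement. Output points have real algebraic coordinates.

\begin{theorem}\label{thm:recon}
Let $d\ge1$ and $0<\delta<1$, and let $f(x,x')$ be either $|x-x'|$ or $|x-x'|^2$. There are a constant $C$ and an efficient algorithm such that, for $p\ge C/n$, w.h.p.\ $G\sim G(n,p)$ has the following property. Given $G$, numbers $(r_{ij})_{ij\in E(G)}$ and $\sigma>0$, the algorithm returns $z_1,\dots,z_n\in\R^d$. If $x_1,\dots,x_n\in\R^d$ are any points with $|f(x_i,x_j)-r_{ij}|\le\sigma$ on all but a $\beta$-fraction of the edges, then the following hold.
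\begin{enumerate}[label=(\alph*)]
\item For all but $(2\beta+\delta)n^2$ pairs $(i,j)\in[n]^2$, we have $|f(z_i,z_j)-f(x_i,x_j)|\le(2+\delta)\sigma$.
\item If $f(x,x')=|x-x'|^2$, then there is $U\subseteq[n]$ with $|U|\ge\bigl(1-6(d+1)\sqrt{2\beta+\delta}\bigr)n$ such that $|f(z_i,z_j)-f(x_i,x_j)|\le12(d+1)^2\sigma$ for all $i,j\in U$.
\end{enumerate}
\end{theorem}

The points, the noise and the corruptions may all be chosen after $G$. The bounds do not involve the diameter of the point set or any measure of its degeneracy, and the running time is polynomial in $\log(1/\sigma)$. For points in $\mathbb Z^d$ whose uncorrupted reports are exact, taking $\sigma=1/(25(d+1)^2)$ in (b) and rounding gives all the distances within $U$ exactly.

When most reports are corrupted, they may describe several different point sets, so a single answer is impossible. A bounded list is enough.

\begin{theorem}\label{thm:list}
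Let $d\ge1$ and $0<\alpha,\delta<1$. There are a constant $C$ and an efficient algorithm with the following property. Let $p\ge C/n$, and mark each edge of $G\sim G(n,p)$ independently with probability $\alpha$. Given $G$, $(r_{ij})$ and $\sigma>0$, but not the marks, the algorithm returns $\lceil 8/(\alpha\delta)\rceil$ configurations. W.h.p., whenever $\bigl||x_i-x_j|-r_{ij}\bigr|\le\sigma$ on the marked edges, for all but $\delta n^2$ pairs $(i,j)$ some configuration in the list gives $|x_i-x_j|$ to within $(2+\delta)\sigma$.
\end{theorem}

Both theorems come from a result which has nothing to do with Euclidean geometry. Let $\varphi(x,x';y)$ be a semi-algebraic condition, defined over $\Q$, on $x,x'\in\R^d$ and $y\in\R^s$. An \emph{instance} consists of a non-empty set $E\subseteq[n]^2$ of edges and a vector $y_e\in\Q^s$ for each $e\in E$. We regard an undirected edge as two ordered pairs. For $h\ge0$, let $\varphi_h(x,x';y)$ say that $\varphi(x,x';y')$ holds for some $y'$ with $\|y'-y\|_\infty\le h$. A configuration $\mathbf x=(x_1,\dots,x_n)$ \emph{$h$-satisfies} $e=(i,j)$ if $\varphi_h(x_i,x_j;y_e)$ holds, and $\val_h(\mathbf x)$ is the fraction of edges that it $h$-satisfies. We call $E$ \emph{$(K,\lambda)$-upper-uniform} if
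\[
\frac{|E\cap(A\times B)|}{|E|}\le K\,\frac{|A||B|}{n^2}+\lambda\qquad\text{for all }A,B\subseteq[n].
\]
For suitable $K$, this covers dense graphs, random graphs and good expanders of large constant degree, and any subgraph containing a fixed proportion of the edges of one of these. Our main result is as follows.

\begin{theorem}\label{thm:main}
For every $\varphi$, $K\ge1$ and $\eps>0$ there are $\lambda>0$ and an efficient algorithm which, given an instance with $(K,\lambda)$-upper-uniform $E$ and a rational $h>0$, returns a configuration $\mathbf z$ with
\[
\val_h(\mathbf z)\ge\max_{\mathbf x\in(\R^d)^n}\val_0(\mathbf x)-\eps .
\]
\end{theorem}

The data are arbitrary, $\lambda$ does not depend on $h$, and the time is polynomial in $\log(1/h)$.

For variables with boundedly many values, approximation schemes on dense and quasirandom graphs are well known \cite{FK,CCF,BRS}. They do not give Theorem~\ref{thm:main}, because discretising $\R^d$ produces an alphabet of exponential size. For real variables, Cohen-Addad, Fan, Ghoshal, Lee, de Mesmay, Newman, and Wang \cite{CA} gave a scheme for $\ell_0$ low-rank approximation of a complete matrix, without any perturbation. They asked whether their framework extends to other real constraint problems, including those about distances. Schemes for fitting complete distance tables appear in \cite{ABH,Fit}.

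There is also a large literature on matrix completion, which is relevant because squared distances form a matrix of rank at most $d+2$. Keshavan, Montanari, and Oh \cite{KMO} approximate a low-rank matrix from $O(n)$ entries, with an error proportional to its largest entry. Results allowing corruptions, such as \cite{CJSC}, assume incoherence and use more than linearly many entries. Kelner, Li, Liu, Sidford, and Tian \cite{KLLST} dispense with incoherence, and recover $99\%$ of the rows and columns from $n^{1+o(1)}$ entries without gross corruptions. These algorithms are far faster than ours, whose exponent is very large. We know of no earlier polynomial-time algorithm with the guarantee of Theorem~\ref{thm:recon} or Theorem~\ref{thm:list}.

\subsection{Proof outline}

We try to trap each variable of an optimal configuration in a region of $\R^d$ chosen from a bounded list. The reason is the following triviality.

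\begin{observation}
Let $x_i\in X$ and $x_j\in Y$. If the constraint on $(i,j)$ has constant truth value on $X\times Y$, then $x_i$ and $x_j$ may be moved freely within $X$ and $Y$ without affecting it.
\end{observation}

Suppose first that we have a \emph{table} listing boundedly many constraints for \emph{every} pair $(i,j)$. Then random sampling provides such regions, and most constraints in the table are constant on the corresponding products. The regions depend on boundedly many real parameters, so they can be searched for. We call such a system of regions a \emph{frame}. In a sparse graph, however, a bounded sample of vertices sees no edges.

We therefore invent a table, and correct it by experiment. Each pair carries a weight function on the parameter space $\R^s$, from which its table entries are drawn. We look for a frame which decides most constraints in the table, but leaves many of the real constraints undecided. If we find one, then at every pair we double the weight of the undecided parameters. The total weight at a typical pair grows slowly, while the weight near $y_e$ at a typical edge $e$ grows quickly. Quasirandomness forbids such a difference between edges and pairs, so the process stops after $O(\log(M/h))$ rounds, where $M$ bounds the data. From then on, every frame that is good for the table is good for the real data.

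Several ingredients are borrowed. The doubling of weights is Clarkson's \cite{Cla}, and building a dense model of a sparse object by boosting goes back to work such as \cite{TTV}. The construction of frames adapts the proof of the semi-algebraic regularity lemma by cuttings; see \cite{CS}. Reducing a real alphabet to a finite one by solving a system of bounded size is the strategy of \cite{CA}. The new point is that a table can be learned from sparse data, and then stands in for the missing constraints.

Section~\ref{sec:tools} collects the tools, and Section~\ref{sec:frames} constructs frames. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the reconstruction theorems are deduced in Section~\ref{sec:recon}. Section~\ref{sec:end} contains further remarks and questions.

\section{Tools from real algebraic geometry and graph theory}\label{sec:tools}

A \emph{formula} is a first-order formula over $(\R,+,\cdot,<)$ without parameters. By quantifier elimination, formulas define exactly the semi-algebraic sets over $\Q$. Given a formula $\theta(x;b)$, we write $\theta(b)=\{x:\theta(x;b)\}$, and call the collection of these sets a \emph{definable family}. Finitely many formulas can be merged into one by adding a parameter that selects between them, and we do this without comment. A set $A$ \emph{crosses} $X$ if $X$ meets both $A$ and its complement.

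We use three classical results. The first is the computation of sample points in fixed dimension \cite[Chapters 11 and 13]{BPR}.

\begin{theorem}\label{thm:compute}
Fix a formula $\theta(\xi;c)$. Given rational tuples $c_1,\dots,c_P$, one can compute in polynomial time all the truth patterns $(\theta(\xi;c_l))_{l\le P}$ attained by real $\xi$, and a point attaining each. The coordinates of these points are algebraic numbers of degree bounded in terms of $\theta$.
\end{theorem}

An algebraic number of bounded degree is specified by boundedly many integers: the coefficients of a polynomial and the index of a root. So, after changing the formula, we may use such numbers as parameters wherever rational ones are allowed.

The second result says that arrangements can be covered by cells of bounded complexity. It is a consequence of cylindrical decomposition; see \cite{CEGS}, and \cite[Section 2]{CGS} for this formulation.

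\begin{theorem}\label{thm:cells}
For every formula $\chi(x;b)$ there are an integer $J$ and a formula $\theta(x;a,b_1,\dots,b_J)$ with the following property. For every point $x$ and every non-empty finite set $B$, there are $a\in[J]$ and $b_1,\dots,b_J\in B$ such that $\theta(a,b_1,\dots,b_J)$ contains $x$ and is crossed by no $\chi(b)$ with $b\in B$.
\end{theorem}

The third is the theorem of Vapnik and Chervonenkis \cite{VC}, which applies because definable families have finite VC-dimension \cite[Chapter 10]{Mat}.

\begin{theorem}\label{thm:VC}
For every formula $\theta(x;b)$ and $\delta>0$, the following holds for all large enough $k$. If $\pi$ is any finitely supported probability measure, and $\hat\pi$ is the empirical measure of $k$ independent samples from it, then $\E\sup_b|\hat\pi(\theta(b))-\pi(\theta(b))|\le\delta$.
\end{theorem}

We need two algorithmic lemmas, whose proofs are in the Appendix. The first is a version of the known scheme for finite alphabets \cite{FK,CCF}.

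\begin{lemma}\label{lem:labels}
For every finite set $\Lambda$, $K\ge1$ and $\eps>0$ there are $\lambda>0$ and a polynomial-time algorithm for the following task. Given a $(K,\lambda)$-upper-uniform $E$ and rational matrices $(W_{ab})_{a,b\in\Lambda}$ with
\[
|W_{ab}(i,j)|\le \mathbf 1_E(i,j)/|E|+2K/n^2,
\]
find $a_1,\dots,a_n\in\Lambda$ for which $\sum_{i,j}W_{a_ia_j}(i,j)$ is within $\eps$ of its maximum.
\end{lemma}

The second lets us sample from our weight functions. Write $\cG_T=4^{-T}\mathbb Z\cap[0,1)$.

\begin{lemma}\label{lem:sample}
Fix a formula $\theta(y;c)$ with $y\in\R^s$, and let $T\ge T_0(\theta)$. Given at most $T$ rational tuples $c_l$, put $\omega(y)=2^{\#\{l\,:\,y\in\theta(c_l)\}}$. In expected time polynomial in $T$ and the length of the input, one can sample from a distribution $\pi$ on $\cG_T^s$ such that
\[
\pi(g)\ge 8^{-s}\,\omega(g)\Big/\sum_{g'\in\cG_T^s}\omega(g')\qquad\text{for all }g\in\cG_T^s.
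\]
\end{lemma}

Note that the factor $8^{-s}$ does not depend on $\theta$. Finally, we record the only property of random graphs that we use.

\begin{lemma}\label{lem:gnp}
For every $0<\lambda<1$ there is $C$ such that, if $p\ge C/n$, then w.h.p.\ $G(n,p)$ is $(1,\lambda)$-upper-uniform.
\end{lemma}

\begin{proof}
For fixed $A,B$, the number $|E\cap(A\times B)|$ is a sum of independent variables in $[0,2]$, with mean at most $p|A||B|$. By the Chernoff bound, it exceeds its mean by $\lambda pn^2/4$ with probability $e^{-\Omega(\lambda^2pn^2)}$, which is at most $8^{-n}$ for large $C$. There are $4^n$ choices of $A,B$, and w.h.p.\ $|E|\ge(1-\lambda/4)pn^2$. The lemma follows.
\end{proof}

\section{Frames}\label{sec:frames}

Fix a formula $\psi(x,x';y)$ with $x,x'\in\R^d$ and $y\in\R^s$. It may contain further real parameters, which we suppress. None of the constants below depends on their values. A set $D\subseteq\R^d\times\R^d$ \emph{splits} $y$ if $\psi(\cdot,\cdot\,;y)$ is true at one point of $D$ and false at another. Let $\Sp(D)$ be the set of all $y$ that $D$ splits.

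Apply Theorem~\ref{thm:cells} to $\psi$, regarded as a condition on $x$ with parameter $b=(x',y)$. We call the resulting sets \emph{row cells}, and denote them by $X(u)$, where $u=(a,b_1,\dots,b_J)$. Next apply Theorem~\ref{thm:cells} to the following condition on $x'$, whose parameter is $c=(u,y,\iota)$:
\[
\chi(x';u,y,\iota):\quad\text{there is $x\in X(u)$ for which $\psi(x,x';y)$ has truth value $\iota$.}
\]
We call the resulting sets \emph{column cells}, and denote them by $Y(v)$, where $v=(a,c_1,\dots,c_{J'})$. A \emph{box} is a product $X(u)\times Y(v)$. The boxes form a definable family which depends only on $\psi$.

A \emph{table} $Q$ of depth $k$ assigns points $Q_{ij}^1,\dots,Q_{ij}^k\in\R^s$ to every $(i,j)\in[n]^2$. A \emph{seed} of size $R$ is a triple $(S,S',\xi)$ with $S,S'\in[n]^R$ and $\xi\in(\R^d)^R$. Given a table and a seed, we say which cells a vertex may use.
\begin{itemize}
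\item The row cell $X(a,b_1,\dots,b_J)$ is \emph{available to $i$} if $a\in[J]$ and each of $b_1,\dots,b_J$ has the form $(\xi_r,Q^l_{i,S_r})$, with $r\in[R]$ and $l\in[k]$.
\item The column cell $Y(a,c_1,\dots,c_{J'})$ is \emph{available to $j$} if $a\in[J']$ and each of $c_1,\dots,c_{J'}$ has the form $(u,Q^l_{S'_r,j},\iota)$. Here $r\in[R]$, $l\in[k]$, $\iota\in\{0,1\}$, and $u$ is the parameter of a row cell available to $S'_r$.
\end{itemize}
A \emph{label} records the discrete choices ($a$, $r$, $l$, $\iota$, and those inside each $u$) that specify one available row cell and one available column cell. The set $\Lambda$ of labels is finite, and depends only on $\psi$, $k$ and $R$.

A \emph{frame} is a seed together with a label for each vertex. It gives each vertex $i$ a row cell $X_i$ and a column cell $Y_i$, and gives each pair the box $D_{ij}=X_i\times Y_j$. The frame \emph{contains} a configuration $\mathbf x$ if $x_i\in X_i\cap Y_i$ for all $i$. Its \emph{width} is the fraction of pairs $(i,j)\in[n]^2$ for which $D_{ij}$ splits at least one of $Q^1_{ij},\dots,Q^k_{ij}$.

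\begin{lemma}\label{lem:frame}
For every $k$ and $\delta>0$ there is $R$ such that, for every table of depth $k$, every configuration is contained in a frame with a seed of size $R$ and width at most $\delta$.
\end{lemma}

\begin{proof}
Let $\mathbf x$ be the configuration. Choose $S\in[n]^R$ uniformly at random, and put $\xi_r=x_{S_r}$. Say that $j$ is \emph{bad for $(i,X)$} if, for some $l$, the set $\{x:\psi(x,x_j;Q^l_{ij})\}$ crosses $X$. By Theorem~\ref{thm:cells}, each $i$ has an available row cell $X_i=X(u_i)$ which contains $x_i$, and for which no $S_r$ is bad.

For fixed $i$, being bad for $(i,X(u))$ is a condition on the point $(x_j,Q^1_{ij},\dots,Q^k_{ij})$, given by a fixed formula with parameter $u$. Theorem~\ref{thm:VC} is uniform in $u$. So, for large $R$, the expected fraction of $j$ that are bad for $(i,X_i)$ is at most $\delta/2$. Fix an $S$ for which at most $\delta n^2/2$ pairs $(i,j)$ have $j$ bad for $(i,X_i)$.

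Now choose $S'\in[n]^R$ uniformly at random. Say that $i$ is \emph{bad for $(j,Y)$} if, for some $l$ and $\iota$, the set $\chi(u_i,Q^l_{ij},\iota)$ crosses $Y$. By Theorem~\ref{thm:cells}, each $j$ has an available column cell $Y_j$ which contains $x_j$, and for which no $S'_r$ is bad. Applying Theorem~\ref{thm:VC} to the points $(u_i,Q^1_{ij},\dots,Q^k_{ij})$, we may fix an $S'$ for which at most $\delta n^2/2$ pairs have $i$ bad for $(j,Y_j)$.

Take a pair $(i,j)$ that is bad in neither sense, and let $y=Q^l_{ij}$. Let $(x,x')\in D_{ij}$, and let $\iota$ be the truth value of $\psi(x,x';y)$. Then $\chi(x';u_i,y,\iota)$ holds. As this condition is constant on $Y_j$, it also holds at $x_j$. Hence $\psi(\cdot,x_j;y)$ takes the value $\iota$ somewhere on $X_i$. It is constant on $X_i$, so $\psi(x_i,x_j;y)$ has value $\iota$. Thus $\iota$ does not depend on $(x,x')$, and $D_{ij}$ does not split $y$.
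\end{proof}

A constant table gives the following mixing property. It is essentially known, being a consequence of the semi-algebraic regularity lemma \cite{FGLNP}.

\begin{corollary}\label{cor:mix}
For every formula $\gamma(u,v)$, $K\ge1$ and $\delta>0$ there is $\lambda>0$ such that the following holds. If $E$ is $(K,\lambda)$-upper-uniform, $u_i$ and $v_i$ are any real tuples, and $\Gamma=\{(i,j):\gamma(u_i,v_j)\}$, then
\[
|\Gamma\cap E|/|E|\le K|\Gamma|/n^2+\delta .
\]
\end{corollary}

\begin{proof}
Put $x_i=(u_i,v_i)$ and $\psi((u,v),(u',v');y)=\gamma(u,v')$. Lemma~\ref{lem:frame}, applied to a constant table of depth $1$, gives a frame containing $\mathbf x$ of width at most $\delta/(2K)$. Since the table is constant, the cells of a vertex depend only on its label. So each product of two label classes is contained in $\Gamma$, is disjoint from $\Gamma$, or consists of pairs counted by the width. Hence $\Gamma$ is covered by at most $|\Lambda|^2$ such products, of total size at most $|\Gamma|+\delta n^2/(2K)$. Apply upper-uniformity to each, with $\lambda=\delta/(2|\Lambda|^2)$.
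\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We shall find $\mathbf z$ with $\val_{2h}(\mathbf z)\ge\max\val_0-10\eps$, which suffices after rescaling $h$ and $\eps$. We may take $K$ to be an integer and $\eps<1$ to be rational. Put $\delta=\eps/K$.

We use the notation of Section~\ref{sec:frames} with $\psi=\varphi_h$, where $h$ is a suppressed parameter. The sets $\Sp(D)$, for boxes $D$, form a definable family which depends only on $\varphi$. Let $k$ be given by Theorem~\ref{thm:VC} for this family, with accuracy $8^{-s}\delta$. Then let $R$ be given by Lemma~\ref{lem:frame} for $k$ and $\delta$. From now on, tables have depth $k$ and seeds have size $R$. The constant $\lambda$ is chosen last, small enough for the finitely many applications of Lemma~\ref{lem:labels} and Corollary~\ref{cor:mix} below.

Say that $D$ \emph{strongly splits} $y$ if $\varphi(\cdot,\cdot\,;y)$ holds at one point of $D$ and $\varphi_{2h}(\cdot,\cdot\,;y)$ fails at another. If $\|y'-y\|_\infty\le h$, then $\varphi_h(\cdot,\cdot\,;y')$ holds at the first of these points and fails at the second. Therefore
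\begin{equation}\label{eq:fat}
D\text{ strongly splits }y\quad\Longrightarrow\quad y+[-h,h]^s\subseteq\Sp(D).
\end{equation}
The \emph{risk} of a frame is the fraction of $e\in E$ for which $D_e$ strongly splits $y_e$. Its \emph{score} is
\[
\text{risk}-2K\cdot\text{width}.
\]
An edge $e=(i,j)$ is \emph{safe} for the frame if $X_i\cap Y_i$ and $X_j\cap Y_j$ are non-empty, and $\varphi_{2h}(\cdot,\cdot\,;y_e)$ holds throughout $D_e$.

\begin{lemma}\label{lem:search}
Given a rational table, one can find in polynomial time a frame whose score is within $\eps$ of the maximum over all frames. The same holds for the fraction of safe edges. The coordinates of the seed found are algebraic of bounded degree.
\end{lemma}

\begin{proof}
Try all $n^{2R}$ choices of $S$ and $S'$. For each pair $(i,j)$ and each choice of labels for $i$ and $j$, consider whether the box splits an entry of the table, whether it strongly splits $y_{ij}$, and whether $(i,j)$ is safe. These are $O(n^2)$ conditions on $\xi\in\R^{dR}$, given by fixed formulas with rational parameters. Both objectives depend on $\xi$ only through these conditions, so it is enough to try the points $\xi$ supplied by Theorem~\ref{thm:compute}. Once the seed is fixed, each objective has the form treated in Lemma~\ref{lem:labels}. Return the best frame found.
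\end{proof}

The heart of the proof is that we can compute a table for which small width forces small risk.

\begin{lemma}\label{lem:table}
There is an efficient algorithm that finds a rational table for which every frame has score at most $7\eps$.
\end{lemma}

We first show how this gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:table}]
Compute such a table, and let $\mathbf x$ maximise $\val_0$. By Lemma~\ref{lem:frame}, some frame of width at most $\delta$ contains $\mathbf x$. Its risk is at most $7\eps+2K\delta=9\eps$. If $\mathbf x$ satisfies $e$ and $D_e$ does not strongly split $y_e$, then $e$ is safe. So at least a $(\val_0(\mathbf x)-9\eps)$-fraction of the edges are safe for this frame.

By Lemma~\ref{lem:search}, we can find a frame for which at least a $(\val_0(\mathbf x)-10\eps)$-fraction are safe. Use Theorem~\ref{thm:compute} to choose $z_i\in X_i\cap Y_i$, setting $z_i=0$ if this set is empty. Then $\mathbf z$ $2h$-satisfies every safe edge.
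\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
Let $M$ be the least integer with $\|y_e\|_\infty+h\le M$ for all $e$, and put
\[
T=\max\bigl\{T_0,\ \lceil s\log_2(2M/h)/\delta\rceil\bigr\},
\]
where $T_0$ is the constant needed for Lemma~\ref{lem:sample} below. Let $\cG$ be the image of $\cG_T^s$ under the natural affine map from $[0,1)^s$ to $[-M,M)^s$. Its spacing is at most $h$. Hence, for every $y$ in $\Omega=[-M+h,M-h]^s$, the cube $y+[-h,h]^s$ contains at least $(h/2M)^s|\cG|$ points of $\cG$.

\medskip\noindent\emph{The algorithm.} There are rounds $t=1,\dots,T$. At the start of round $t$, we have stored frames with boxes $D^1_{ij},\dots,D^{t-1}_{ij}$. For every $(i,j)\in[n]^2$, define
\[
\omega^t_{ij}(g)=2^{\#\{\tau<t\,:\,g\in\Sp(D^\tau_{ij})\}}\qquad(g\in\cG),
\]
and let $\mu^t_{ij}$ be the probability measure on $\cG$ proportional to $\omega^t_{ij}$. Round $t$ is as follows.
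\begin{enumerate}
\item For each $(i,j)$, draw $k$ independent points from a distribution $\pi^t_{ij}\ge8^{-s}\mu^t_{ij}$ on $\cG$, using Lemma~\ref{lem:sample}. These points form a new table.
\item Use Lemma~\ref{lem:search} to find a frame for this table whose score is within $\eps$ of the maximum.
\item If its score is at most $6\eps$, stop and return the table. Otherwise, store its boxes as $D^t_{ij}$.
\end{enumerate}
If we have not stopped after $T$ rounds, we discard everything and start again.

Any table returned has the required property. Table entries always lie in $\cG$, so their bit length does not grow from round to round. The stored boxes have algebraic parameters of bounded degree and polynomial length. Thus Lemma~\ref{lem:sample} applies with one fixed formula, and each round takes expected polynomial time. It remains to show that an attempt fails with probability at most $1/2$.

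\medskip\noindent\emph{The table represents the weights.} Let $\Delta^t_{ij}$ be the largest value of $\mu^t_{ij}(\Sp(D))$ over boxes $D$ which split none of the $k$ points drawn for $(i,j)$ in round $t$. Set it to $0$ if there is no such box, or if round $t$ is not reached. For such a box, the empirical measure of $\Sp(D)$ is zero, and $\mu^t_{ij}\le8^s\pi^t_{ij}$. By the choice of $k$, we get $\E\Delta^t_{ij}\le\delta$. Let $\Delta$ be the average of $\Delta^t_{ij}$ over all $t,i,j$. Then $\E\Delta\le\delta$, so it suffices to prove that $\Delta>2\delta$ whenever the attempt fails.

Suppose then that $T$ frames have been stored. Let $\rho$ and $w$ be their average risk and average width, each width being measured against the table of its own round. We have
\begin{equation}\label{eq:score}
\rho-2Kw>6\eps,
\end{equation}
and, by the definitions of width and of $\Delta$,
\begin{equation}\label{eq:mass}
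\avg_{t,i,j}\ \mu^t_{ij}\bigl(\Sp(D^t_{ij})\bigr)\le w+\Delta.
\end{equation}
For every pair $(i,j)$, define
\[
H(i,j)=\max_{y\in\Omega}\ \frac1T\,\#\{t\le T: D^t_{ij}\text{ strongly splits }y\}.
\]
Taking $y=y_e$ at each edge $e$ shows that
\begin{equation}\label{eq:edges}
\avg_E H\ge\rho .
\end{equation}

\medskip\noindent\emph{$H$ is small on a typical pair.} Fix $(i,j)$, and write $m_t=\mu^t_{ij}(\Sp(D^t_{ij}))$. Round $t$ multiplies the total weight of $\cG$ by $1+m_t\le2^{2m_t}$. So the final total weight is at most $|\cG|\,2^{2\sum_t m_t}$. If $y$ attains the maximum in $H(i,j)$, then by \eqref{eq:fat} every grid point in $y+[-h,h]^s$ has final weight at least $2^{TH(i,j)}$. Therefore
\[
(h/2M)^s\,2^{TH(i,j)}\le2^{2\sum_t m_t}.
\]
Taking logarithms, and using the choice of $T$ and \eqref{eq:mass}, we obtain
\begin{equation}\label{eq:pairs}
\avg_{[n]^2}H\le\delta+2w+2\Delta .
\end{equation}

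\medskip\noindent\emph{Edges behave like pairs.} We claim that
\begin{equation}\label{eq:transfer}
\avg_E H\le K\avg_{[n]^2}H+\eps .
\end{equation}
Corollary~\ref{cor:mix} does not apply directly, since $T$ is unbounded. So choose $t_1,\dots,t_N\in[T]$ independently and uniformly, and put
\[
H'(i,j)=\max_{y\in\Omega}\ \frac1N\,\#\{l\le N:D^{t_l}_{ij}\text{ strongly splits }y\}.
\]
The sets $\{(u,v):X(u)\times Y(v)\text{ strongly splits }y\}$, indexed by $y$, belong to a definable family which depends only on $\varphi$. By Theorem~\ref{thm:VC}, there is a constant $N=N(\varphi,\delta)$ such that $\E|H(i,j)-H'(i,j)|\le\delta/4$ for every $(i,j)$. Hence we may fix $t_1,\dots,t_N$ with
\[
\avg_E|H-H'|+K\avg_{[n]^2}|H-H'|\le(1+K)\delta/4\le\eps/2 .
\]
Now $H'$ is the average of the indicators of the $N$ sets $\{H'\ge l/N\}$, $l\in[N]$. Each of these sets is defined by a fixed formula in two tuples. The first tuple consists of $h$, $M$ and the parameters of the $N$ row cells of $i$. The second consists of the parameters of the $N$ column cells of $j$. Corollary~\ref{cor:mix} gives $\avg_EH'\le K\avg_{[n]^2}H'+\eps/2$, and \eqref{eq:transfer} follows.

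Combining \eqref{eq:edges}, \eqref{eq:pairs} and \eqref{eq:transfer} gives $\rho-2Kw\le2\eps+2K\Delta$. By \eqref{eq:score}, this forces $\Delta>2\eps/K=2\delta$, as required.
\end{proof}

\section{Proofs of Theorems~\ref{thm:recon} and~\ref{thm:list}}\label{sec:recon}

In this section we may assume that $\alpha$ and $\delta$ are rational. We let $\varphi(x,x';y_1,y_2)$ be the condition $y_1\le f(x,x')\le y_2$, and take $y_{ij}=(r_{ij}-\sigma,r_{ij}+\sigma)$ and $h=\delta\sigma$. If $\mathbf x$ satisfies an edge $(i,j)$ and $\mathbf z$ $h$-satisfies it, then
\begin{equation}\label{eq:close}
|f(z_i,z_j)-f(x_i,x_j)|\le(2+\delta)\sigma .
\end{equation}
By Lemma~\ref{lem:gnp}, we may assume that $G$ is $(1,\lambda)$-upper-uniform for any fixed $\lambda>0$ we wish.

\begin{proof}[Proof of Theorem~\ref{thm:recon}]
Run the algorithm of Theorem~\ref{thm:main} with $K=1$ and $\eps=\delta/2$. Since $\val_0(\mathbf x)\ge1-\beta$, its output has $\val_h(\mathbf z)\ge1-\beta-\delta/2$. So the set $\Gamma$ of pairs satisfying \eqref{eq:close} contains at least a $(1-2\beta-\delta/2)$-fraction of $E$. It is defined by a fixed formula in $(x_i,z_i,\sigma)$ and $(x_j,z_j)$. Corollary~\ref{cor:mix} gives $|\Gamma|\ge(1-2\beta-\delta)n^2$, which is (a).

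For (b), we prove a stable analogue of a lemma in \cite{BT}. Put $\gamma=2\beta+\delta$ and $q=2d+2$. We may assume that $\gamma\le1/2$. The difference $|z_i-z_j|^2-|x_i-x_j|^2$ equals $B(u_i,u_j)$ for a fixed bilinear form $B$, where
\[
u_i=(1,\ |z_i|^2-|x_i|^2,\ z_i,\ x_i)\in\R^q .
\]
Choose $t=\lfloor(2\gamma)^{-1/2}\rfloor$ indices $S_1,\dots,S_t$ independently and uniformly. The diagonal lies in $\Gamma$, so with probability at least $1-t^2\gamma\ge1/2$ all the pairs $(S_a,S_b)$ lie in $\Gamma$.

Let $U$ be the set of $i$ for which $u_i$ is a linear combination of at most $q$ of the $u_{S_a}$, with coefficients in $[-1,1]$. Among any $t+1$ vectors in $\R^q$, choose a basis of their span with maximum volume. By Cramer's rule, each remaining vector is a combination of this basis with coefficients in $[-1,1]$. By symmetry, a uniformly random $i$ therefore lies outside $U$ with probability at most $q/(t+1)$.

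Hence there is a choice of the $S_a$ for which all the pairs $(S_a,S_b)$ lie in $\Gamma$ and
\[
n-|U|\le\frac{2qn}{t+1}\le3q\sqrt\gamma\,n .
\]
For $i,j\in U$, bilinearity gives $|B(u_i,u_j)|\le q^2\cdot3\sigma=12(d+1)^2\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $f(x,x')=|x-x'|$, $\eta=\alpha\delta/8$ and $\ell=\lceil1/\eta\rceil$. Start with $F=E$, and repeat the following $\ell$ times. If $|F|<\eta|E|$, add an arbitrary configuration to the list. Otherwise $F$ is $(1/\eta,\lambda/\eta)$-upper-uniform. In that case, apply Theorem~\ref{thm:main} to $F$ with $\eps=\eta$, add the output to the list, and delete from $F$ the edges that it $h$-satisfies.

Suppose that $\mathbf x$ satisfies $\kappa|E|$ edges of the final set $F$. If $\kappa>\eta$, then every step deleted at least $(\kappa-\eta)|E|$ edges. So in all cases $\kappa\le\eta+1/\ell\le2\eta$.

The set $E'$ of marked edges is distributed as $G(n,\alpha p)$. So w.h.p.\ it is $(1,\lambda)$-upper-uniform and $|E'|\ge\alpha|E|/2$. Let $\Gamma$ be the set of pairs for which some member of the list satisfies \eqref{eq:close}. Every marked edge outside $F$ lies in $\Gamma$. Thus $\Gamma$ contains at least a $(1-4\eta/\alpha)$-fraction of $E'$, and $4\eta/\alpha=\delta/2$. As $\ell$ is a constant, Corollary~\ref{cor:mix} applies to $\Gamma$ and $E'$, and gives $|\Gamma|\ge(1-\delta)n^2$.
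\end{proof}

\section{Concluding remarks}\label{sec:end}

The proofs of Theorems~\ref{thm:recon}(a) and~\ref{thm:list} work for any semi-algebraic function $f$ defined over $\Q$. In particular, they cover $\ell_q$ distances for rational $q$. With $x_i=(u_i,v_i)$ and $f(x_i,x_j)=\langle u_i,v_j\rangle$, they cover the completion of any matrix of fixed rank from $O(n)$ noisy and corrupted entries, with no incoherence assumption. Since $y$ may be a vector, Theorem~\ref{thm:main} also applies when the edges report directions, relative rotations or relative rigid motions.

Some hypothesis on the graph is needed in Theorem~\ref{thm:main}. Take $d=1$, ask for every edge to have length $1$, and let $h=1/(2n)$. The edges that a configuration $h$-satisfies contain no odd cycle, and every cut can be satisfied exactly. So the theorem for all graphs would give an approximation scheme for maximum cut, which is NP-hard to approximate \cite{Has}.

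Our algorithm is not practical: the degree of its running time depends on $\varphi$, $K$ and $\eps$, and our value of $C$ is enormous. It would be interesting to know whether the degree can be made absolute, and how close an efficient algorithm can come to the number of distances needed for uniqueness. We also do not know whether one can take $h=0$ in Theorem~\ref{thm:main}. Our proof uses $h>0$ to bound the number of rounds.

\appendix
\section{Appendix}

Here we supply the two proofs postponed from Section~\ref{sec:tools}.

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
The cut norm of a matrix is the largest absolute value of its sum over a product $A\times B$. Alon and Naor \cite{AN} give a deterministic polynomial-time algorithm which finds a product attaining at least $c$ times the cut norm, for an absolute constant $c>0$. Fix a positive rational $\eta\le c\eps/(2|\Lambda|^2)$.

Let $W$ be one of the matrices $W_{ab}$, and start with the zero matrix $Z$. Apply the Alon--Naor algorithm to $W-Z/n^2$. If the sum over the product found has absolute value at least $\eta$, add $\pm\eta$ to $Z$ on that product, with the sign of the sum, and repeat. Each step increases
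\[
\Psi=\sum_{i,j}\bigl(2W(i,j)Z(i,j)-Z(i,j)^2/n^2\bigr)
\]
by at least $2\eta^2-\eta^2=\eta^2$.

After $t$ steps we have $|Z|\le t\eta$, and $Z$ is constant on each of at most $4^t$ products that partition $[n]^2$. The sum of $|W|$ over any $A\times B$ is at most $3K|A||B|/n^2+\lambda$. Therefore
\[
\Psi\le\frac1{n^2}\sum_{i,j}\bigl(6K|Z(i,j)|-Z(i,j)^2\bigr)+2\cdot4^tt\eta\lambda\le9K^2+2\cdot4^tt\eta\lambda .
\]
For small enough $\lambda$, the process must stop within $(9K^2+1)/\eta^2$ steps. At that point $W-Z/n^2$ has cut norm at most $\eta/c$.

Replacing every $W_{ab}$ by its approximation $Z_{ab}/n^2$ changes the value of each labelling by at most $|\Lambda|^2\eta/c\le\eps/2$. There is a partition of $[n]$ into boundedly many parts such that each $Z_{ab}$ is constant on each product of parts. The new objective depends only on how often each label occurs in each part. So it can be maximised exactly, by trying polynomially many possibilities.
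\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Call a function on $[0,1)^r$ \emph{tame} if it comes with a list of sets from a fixed definable family, and its value at $y$ is a rational number computable in polynomial time from the sublist of sets containing $y$. We require the sets to have rational parameters of polynomial length, and their number to be polynomial in $T$. We construct tame functions $\omega_s=\omega,\omega_{s-1},\dots,\omega_0$, with $\omega_r$ defined on $[0,1)^r$ and $1\le\omega_r\le3^{s-r}2^T$. Each is an approximate marginal of the one before.

Suppose that $\omega_r$ is given, and let $y\in[0,1)^{r-1}$. The fibre over $y$ of each listed set has boundedly many boundary points in $(0,1)$. Enumerate them in order, padding with $1$ where necessary. This gives semi-algebraic functions of $y$, uniformly in the parameter of the set. We add the constant functions $0$ and $1$, and call all these functions \emph{breakpoints}. They divide $[0,1]$ into at most $P$ open intervals, on each of which $\omega_r(y,\cdot)$ is constant, where $P$ is polynomial in $T$. Round the length of each interval up to the nearest of $1,2^{-1},\dots,2^{-2T}$. Let $\omega_{r-1}(y)$ be the sum, over the intervals, of the rounded length times the value of $\omega_r$.

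To see that $\omega_{r-1}$ is tame, list the following conditions on $y$, for every two breakpoints $b$ and $b'$:
\begin{itemize}
\item whether $b'(y)>b(y)$;
\item whether $b'(y)-b(y)>2^{-l}$, for each $0\le l\le2T$;
\item whether $\bigl(y,(b(y)+b'(y))/2\bigr)$ lies in each set listed for $\omega_r$.
\end{itemize}
They determine the order of the breakpoints, the rounded lengths, and the values of $\omega_r$ on the intervals.

Let $I(y)\ge1$ be the integral of $\omega_r(y,\cdot)$ over $[0,1)$, and let $A_r(y)$ be its average over $\cG_T$. For $T\ge T_0$ we have $(2P+1)4^{-T}\cdot3^s2^T\le1/2$. It follows that
\[
I(y)\le\omega_{r-1}(y)\le2I(y)+\tfrac12\qquad\text{and}\qquad|A_r(y)-I(y)|\le\tfrac12 .
\]
Thus $\omega_{r-1}$ obeys the stated bounds, and $2/3\le\omega_{r-1}(y)/A_r(y)\le5$.

Now choose $g_1,\dots,g_s\in\cG_T$ in turn, each $g_r$ with probability proportional to $\omega_r(g_1,\dots,g_r)$. This takes expected polynomial time, because Theorem~\ref{thm:compute} and binary search locate the breakpoints among the grid points. The probability of obtaining $g$ is
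\[
\pi(g)=\frac{\omega(g)}{|\cG_T|^s\,\omega_0}\ \prod_{r=1}^s\frac{\omega_{r-1}(g_1,\dots,g_{r-1})}{A_r(g_1,\dots,g_{r-1})}.
\]
The product lies between $(2/3)^s$ and $5^s$. Since $\pi$ has total mass $1$, we conclude that $\pi(g)\ge(2/15)^s\,\omega(g)/\sum_{g'}\omega(g')$, and $2/15>1/8$.
\end{proof}

\end{document}
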